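\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}^{*}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\fst}{\mathrm{fst}}
\newcommand{\snd}{\mathrm{snd}}
\newcommand{\weq}{=_{\mathrm{w}}}
\newcommand{\heq}{=_{*}}
\newcommand{\rep}[2]{{#1}^{\sim #2}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{Clones, counter machines, and combinatory bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that it is undecidable whether a finite set of proper combinators is combinatorially complete. This settles Statman's basis decision problem, Problem~6 on the TLCA list. The problem is undecidable already for two-element sets $\{\K,P\}$ with $P$ of a fixed order, and for weak equality, $\beta$-equality and $\beta\eta$-equality alike.\\[2mm]
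We work with clones of applicative terms, where completeness says that every multimap comes from a closed one. We run a counter machine on a ternary multimap, storing its state in the distances between the three variables, and use this to put a \emph{lock} around the body of $\Sc$. If the machine halts, the lock can be opened. If it does not, there is a non-trivial clone in which both combinators ignore their last argument. It also follows that one cannot decide whether two proper combinators generate a fixed-point combinator.

\keywords{combinatory logic \and abstract clones \and combinatory completeness \and proper combinators \and undecidability}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Combinatory logic rests on the theorem of Sch\"onfinkel and Curry that bound variables can be eliminated using two constants, with rules $\K\,x\,y = x$ and $\Sc\,x\,y\,z = x\,z\,(y\,z)$ (\cite{Schoenfinkel,CurryFeys}). For every applicative term $t$ in variables $x_1,\dots,x_m$ there is a combination $X$ of $\K$ and $\Sc$ with $X\,x_1\cdots x_m = t$. One says that $\{\K,\Sc\}$ is \emph{combinatorially complete}, or a \emph{basis}. There are many other bases, such as Curry's $\{\mathsf{B},\mathsf{C},\K,\mathsf{W}\}$. All these combinators are \emph{proper}: each has the form $\lambda x_1\dots x_n.\,M$, where $M$ is built from $x_1,\dots,x_n$ by application alone.

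To show that a set is a basis it is enough to define $\K$ and $\Sc$ from it. To show that it is not, one must find an invariant. Is there an algorithm which tells the two cases apart for finite sets of proper combinators? This is the \emph{basis decision problem}, posed by Statman in 1993 and recorded as Problem~6 on the TLCA list of open problems~\cite{TLCA6}.

A proof of undecidability faces two obstacles. First, the body of a proper combinator contains neither abstractions nor constants, so there is nowhere to write a program: every function it calls is supplied by its user. Second, that user may form any combination at all, and need not follow the intended calling conventions.

\paragraph*{\bf This paper.}
We show that the basis decision problem is undecidable (Theorem~\ref{thm:main}). From an instance of the halting problem we compute a single proper combinator $P$, whose number of arguments does not depend on the instance. If the machine halts then $\Sc$ is definable from $\K$ and $P$ up to weak equality. If it does not, then not even the identity is definable, up to $\beta\eta$-equality or up to the coarser theory $\HH$. The result is therefore independent of which of the usual equalities is used to define a basis. The number of combinators is optimal, since by Craig's theorem no single proper combinator is complete (see~\cite{Bellot}).

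\paragraph*{\bf Outline.}
In Sections~\ref{sec:clones} and~\ref{sec:blind} we express completeness in terms of clones and give a semantic obstruction to it. The language is that of Saville~\cite{Saville}, who builds on Hyland's treatment of the $\lambda$-calculus~\cite{Hyland}. Saville presents combinatory logic as a free clone, and describes bracket abstraction as a one-sided inverse to a canonical map from nullary to $m$-ary multimaps. We apply this description to arbitrary sets of proper combinators, and state our obstruction in the same terms.

In Sections~\ref{sec:gap} and~\ref{sec:simulation} we set up a model of computation. We place three variables in separate arguments of an unknown closed term, and arrange that it cannot gather them into one. The distances between the arguments then serve as the state of a machine, and any attempt to make an illegal move erases a variable. In Section~\ref{sec:locks} we use this to build a \emph{lock}, which can be opened only by a computation that keeps all three variables. Our source of undecidability is Minsky's counter machines~\cite{Minsky}, and we extract variables from a finished computation by a simple case of B\"ohm's technique~\cite[\S10.3]{Barendregt}. To our knowledge the simulation and the lock are new.

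Section~\ref{sec:main} contains the main theorem. The closest earlier results lie on either side of it. Statman~\cite{Statman86} obtained undecidability for finite sets of \emph{normal} combinators, whose bodies may contain abstractions (see~\cite{TLCA6}). Proper combinators are normal, so our theorem strengthens his. Broda \& Damas~\cite{BrodaDamas} showed that for proper combinators the corresponding problems for the linear and affine $\lambda$-calculi are decidable. The Linial--Post theorem~\cite{LinialPost}, on the undecidability of completeness for propositional axiom systems, is a logical analogue. It concerns which types are inhabited, however, and not which terms are definable.

We end with a consequence for fixed-point combinators. Their existence in fragments of combinatory logic has been studied case by case (e.g.~\cite{McCuneWos,Imamura1}), and Imamura asks which properties of the reduction rules determine it~\cite[Problem~5.1]{Imamura2}. Corollary~\ref{cor:fix} shows that no decidable property does.

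\paragraph*{\bf Technical preliminaries.}
Application associates to the left. A term is \emph{pure} if it is built from variables by application. A \emph{proper combinator} of \emph{order} $n$ is a closed term $\lambda x_1\dots x_n.\,M$ whose \emph{body} $M$ is pure. We write $\rep{s}{j}$ for a list of $j$ arguments, all equal to $s$. We also set $s^0(t):=t$ and $s^{j+1}(t):=s\,(s^j(t))$, so that $\K^j(t)\,u_1\cdots u_j$ reduces to $t$.

A \emph{$\lambda$-theory} is a congruence on $\lambda$-terms containing $\beta$-conversion. Besides the Church--Rosser theorem, we use the following facts from~\cite[\S8.1, \S8.3, \S16.2]{Barendregt}.
\begin{enumerate}
\item Every closed $\lambda$-term is $\beta$-equal to a combination of $\K$ and $\Sc$.
\item A term is \emph{solvable} if and only if it is $\beta$-equal to a head normal form $\lambda y_1\dots y_p.\,x\,M_1\cdots M_q$, if and only if its head reduction terminates. If $M$ is unsolvable then so are $M\,N$ and all substitution instances of $M$. We write $\Omega$ for a closed unsolvable term.
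\item Write $M\heq N$ if, for every context $C$, the term $C[M]$ is solvable exactly when $C[N]$ is. This is a consistent $\lambda$-theory, called $\HH$. It contains $\beta\eta$-conversion and equates all unsolvable terms.
\end{enumerate}
Proofs not given in the text appear in full in Appendix~\ref{sec:proofs}.

\section{Clones and combinatory completeness}
\label{sec:clones}

Fix a set $\PP$ of proper combinators. A \emph{$\PP$-term} is built by application from variables and the members of $\PP$, regarded as constants. \emph{Weak equality} $\weq$ is the least congruence containing $P\,t_1\cdots t_n = M[t_1/x_1,\dots,t_n/x_n]$ for every $P=\lambda x_1\dots x_n.\,M$ in $\PP$ and all $\PP$-terms $t_i$. A \emph{head step} is a reduction
\[
P\,t_1\cdots t_l \;\longrightarrow\; M[t_1/x_1,\dots,t_n/x_n]\,t_{n+1}\cdots t_l \qquad (l\geq n).
\]
We also read $\PP$-terms as $\lambda$-terms, so that $\weq$ is contained in $=_\beta$.

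Recall that a (one-sorted, abstract) \emph{clone} $\CC$ has a set $\CC(m)$ of $m$-ary \emph{multimaps} for each $m\in\Nat$, \emph{projections} $\mathsf{p}_1,\dots,\mathsf{p}_m\in\CC(m)$, and a \emph{substitution} operation giving $t[u_1,\dots,u_m]\in\CC(l)$ for $t\in\CC(m)$ and $u_i\in\CC(l)$. Substitution is associative and has the projections as units. The next definition is an untyped version of the SK-clones of~\cite[\S7]{Saville}, with $\PP$ in place of $\{\Sc,\K\}$.

\begin{definition}
Let $\CC$ be a clone with a chosen binary multimap, called \emph{application}, and a chosen nullary multimap for each $P\in\PP$. Reading variables as projections, a $\PP$-term $t$ in context $x_1,\dots,x_m$ denotes a multimap $\sem{t}\in\CC(m)$. An equation $t=t'$ \emph{holds} in $\CC$ if $\sem{t}=\sem{t'}$ in every context containing its variables. We call $\CC$ a \emph{$\PP$-clone} if $P\,x_1\cdots x_n=M$ holds for each $P=\lambda x_1\dots x_n.\,M$ in $\PP$.
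\end{definition}

\begin{example}
\label{ex:clones}
The $\PP$-terms modulo weak equality form the \emph{syntactic} $\PP$-clone $\Syn(\PP)$. For any set $A$, the functions $A^m\to A$ form a clone $\Op(A)$. To make $\Op(A)$ a $\PP$-clone is to give a binary operation on $A$ and an element for each $P\in\PP$, such that the defining equations are true for all values in $A$.
\end{example}

By induction on terms, $\sem{-}$ commutes with substitution. The equations that hold in a $\PP$-clone therefore form a congruence which is closed under substitution, and we obtain the usual free property.

\begin{lemma}
\label{lem:free}
Every weak equality holds in every $\PP$-clone. Thus $\Syn(\PP)$ is the initial $\PP$-clone.
\end{lemma}

As in~\cite[\S7]{Saville}, each $\PP$-clone has maps $i_m:\CC(0)\to\CC(m)$ which weaken a nullary multimap and apply it to $\mathsf{p}_1,\dots,\mathsf{p}_m$ in turn. In the syntactic clone, $i_m(X)=X\,x_1\cdots x_m$.

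\begin{definition}
The set $\PP$ is \emph{complete} if every $i_m$ is surjective in $\Syn(\PP)$. For a $\lambda$-theory $\TT$, it is a \emph{$\TT$-basis} if every closed $\lambda$-term is $\TT$-equal to a closed $\PP$-term.
\end{definition}

Completeness is the strongest of these notions. The following is standard.

\begin{restatable}{lemma}{CompleteSetsAreBases}
\label{lem:bases}
The set $\PP$ is complete if and only if there are closed $\PP$-terms $X$ and $Y$ with $X\,x\,y\weq x$ and $Y\,x\,y\,z\weq x\,z\,(y\,z)$. In that case $\PP$ is a $\TT$-basis for every $\lambda$-theory $\TT$.
\end{restatable}

\section{Blind clones}
\label{sec:blind}

Suppose every member of $\PP$ discards its last argument. Then $X\,x$ cannot reduce to $x$ for closed $X$, because the first combinator to consume $x$ erases it. For this argument it is enough that the last argument is ignored in some model.

\begin{definition}
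A $\PP$-clone is \emph{blind} if, for each $P\in\PP$ of order $n$, the equation
\[
P\,x_1\cdots x_{n-1}\,x \;=\; P\,x_1\cdots x_{n-1}\,x'
\]
holds in it. It is \emph{trivial} if $x=x'$ holds in it. Here all the variables are distinct.
\end{definition}

A $\PP$-clone need not validate $\beta$-equality, let alone $\HH$. Nonetheless, a blind clone limits what is definable in these theories, because head variables can be computed by weak reduction.

\begin{restatable}{lemma}{WeakHeadReduction}
\label{lem:head}
Let $t$ be a $\PP$-term.
\begin{enumerate}
\item If there is an infinite sequence of head steps from $t$, then $t$ is unsolvable.
\item If $t=_\beta x\,M_1\cdots M_q$ for a variable $x$, then $t\weq x\,u_1\cdots u_q$ for some $\PP$-terms $u_1,\dots,u_q$.
\end{enumerate}
\end{restatable}

\begin{restatable}{proposition}{BlindObstruction}
\label{prop:blind}
Suppose $\K\in\PP$ and there is a non-trivial blind $\PP$-clone. Then no closed $\PP$-term $X$ satisfies an equation $X\,x\heq x\,N_1\cdots N_s$, where $x$ is a variable, $s\geq 0$ and the $N_j$ are any $\lambda$-terms. In particular, no closed $\PP$-term is $\HH$-equal to $\I:=\lambda x.\,x$.
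\end{restatable}

We shall construct a combinator whose last variable does occur in its body, but which has a non-trivial blind model unless a given machine halts.

\section{Gap machines}
\label{sec:gap}

Our machines are designed to describe the reduction of terms of the shape
\begin{equation}
\label{eq:shape}
h\;A\;\Box^{d-1}\;B\;\Box^{e-1}\;z\;\cdots
\end{equation}
Here and below, $\Box^j$ stands for a list of $j$ arbitrary closed terms, not necessarily the same at each occurrence. The term $h$ is closed and $z$ is a variable. Each of $A$ and $B$ is a variable inside some nested wrappers $h'\,(-)\,\Box^k$, and we read the numbers $k$ as the letters of a stack. The \emph{gaps} $d$ and $e$ form the control state.

Consider what happens when $h=\K$. If $d=1$ then $B$ is erased. If $d\geq2$ then the outer wrapper of $A$ comes to the head, and the first gap becomes $d-1+k$. So $\K$ pops a letter and records it in the state. We cannot stop anyone using $\K$, so this move is built into the definition.

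\begin{definition}
Fix variables $x$ and $y$. A \emph{stack} is a word over $\Nat$ followed by one of these variables. A \emph{configuration} is a tuple $(\alpha,d,\beta,e)$, where $d,e\geq1$ are integers and $\alpha,\beta$ are stacks ending in different variables. It is \emph{exposed} if $\alpha$ is just a variable and $d\geq 2$.

A \emph{gap machine} is a finite set of \emph{rules} $(d,e)\xrightarrow{o}(d',e')$ between pairs of positive integers, where $o$ is either the symbol $\swap$ or a word over $\Nat$ of length at most~$4$. Its \emph{moves} are
\begin{align*}
(k\alpha,d,\beta,e) &\to (\alpha,d-1+k,\beta,e) && \text{if } k\in\Nat \text{ and } d\geq2 \text{ (a \emph{pop})},\\
(\alpha,d,\beta,e) &\to (w\alpha,d',\beta,e') && \text{for each rule } (d,e)\xrightarrow{w}(d',e'),\\
(\alpha,d,\beta,e) &\to (\beta,d',\alpha,e') && \text{for each rule } (d,e)\xrightarrow{\swap}(d',e').
\end{align*}
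\end{definition}

In an exposed configuration, $\K$ can bring one variable to the head while keeping the other two. Whether this can ever happen is undecidable. The proof simulates a two-counter machine, using a code for the counters in which an unwanted pop always leads to a dead end.

\begin{restatable}{proposition}{UniversalGapMachine}
\label{prop:gap}
There are a gap machine, integers $D$ and $f$, a computable sequence of configurations $(\gamma_N)_{N\in\Nat}$ and a $\Sigma^0_1$-complete set $\Halt\subseteq\Nat$ such that:
\begin{enumerate}
\item Every pair $(d,e)$ which occurs in a rule, or in a configuration reachable from some $\gamma_N$, satisfies $e\geq5$ and $d+e\leq D$;
\item If $N\in\Halt$ then $(y,2,x,f)$ is reachable from $\gamma_N$;
\item If $N\notin\Halt$ then no exposed configuration is reachable from $\gamma_N$.
\end{enumerate}
\end{restatable}

We fix this data from now on. Note that $D\geq6$ and $f\geq5$.

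\section{A combinator for a gap machine}
\label{sec:simulation}

We now implement all the rules by one proper combinator. Each rule is given its own three argument positions, far away from those of the other rules, and almost all the remaining arguments are discarded.

List the rules as $(d_i,e_i)\xrightarrow{o_i}(d_i',e_i')$ for $i=1,\dots,m$. Fix any $n\geq 3D(m+1)$, and set
\[
c_i:=3Di,\qquad b_i:=c_i-e_i,\qquad a_i:=b_i-d_i,\qquad b_i':=c_i-e_i',\qquad a_i':=b_i'-d_i'.
\]
All five numbers lie in the interval $[3Di-D,\,3Di]$. Rule $i$ will read positions $a_i<b_i<c_i$ and write positions $a_i'<b_i'<c_i$.

\begin{definition}
\label{def:Q}
A \emph{cargo} is a pure term $E$ with variables among $v_1$, $v_2$, $v_{n-2}$, $v_{n-1}$, $v_n$. It determines a proper combinator
\[
Q_E:=\lambda v_1\dots v_n.\;v_1\,O_2\,O_3\cdots O_n
\]
of order $n$, as follows.
\begin{enumerate}
\item $O_2:=v_1^{\,n-3}(v_4\,v_2\,v_3\,E\,v_1)$.
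\item If $o_i=\swap$ then $O_{a_i'}:=v_{b_i}$, $O_{b_i'}:=v_{a_i}$ and $O_{c_i}:=v_{c_i}$.
\item If $o_i=k_1\dots k_s$ then $O_{a_i'}:=W_1$, $O_{b_i'}:=v_{b_i}$ and $O_{c_i}:=v_{c_i}$, where
\[
W_{s+1}:=v_{a_i},\qquad W_j:=v_{j+1}\,W_{j+1}\,\rep{v_1}{k_j}\quad(j=s,\dots,1).
\]
\item $O_j:=v_1$ for every other $j$.
\end{enumerate}
\end{definition}

The argument $O_2$ plays no part in the simulation; we use it in Section~\ref{sec:locks}. For the rest of this section, terms are $\{\K,Q_E\}$-terms.

\subsection{Configurations as ternary multimaps}

We next make the shape~\eqref{eq:shape} precise.

\begin{definition}
The only \emph{encoding} of a stack consisting of just a variable is that variable, and its list of \emph{controls} is empty. An encoding of $k\alpha$ is a term $h\,A\,\Box^k$, where $h$ is closed and $A$ encodes $\alpha$; its controls are $h$ followed by those of $A$. An encoding of a configuration $(\alpha,d,\beta,e)$ is a term
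\[
h\;A\;\Box^{d-1}\;B\;\Box^{e-1}\;z\;\Box^{n},
\]
where $h$ is closed, $A$ encodes $\alpha$ and $B$ encodes $\beta$. Its controls are $h$, then those of $A$, then those of $B$.
\end{definition}

An encoding of a configuration is thus a term in context $x,y,z$ in which each variable occurs exactly once. The controls are unconstrained: they stand for whatever the user of the combinator chooses to supply. When the three variables are in the positions belonging to a rule, $Q_E$ performs that rule.

\begin{restatable}{lemma}{PerformingARule}
\label{lem:rule}
Let $t=Q_E\,t_1\cdots t_{c_i+n}$, where $t_{a_i}=A$ encodes $\alpha$, $t_{b_i}=B$ encodes $\beta$, $t_{c_i}=z$, and all other $t_j$ are closed. One head step takes $t$ to a term
\[
t_1\;\Box^{a_i'-2}\;A'\;\Box^{d_i'-1}\;B'\;\Box^{e_i'-1}\;z\;\Box^n .
\]
If $o_i=\swap$ then $A'=B$ and $B'=A$. If $o_i$ is a word $w$ of length $s$, then $B'=B$, and $A'$ encodes $w\alpha$ with controls $t_2,\dots,t_{s+1}$ followed by those of $A$.
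\end{restatable}

\subsection{Runs and reductions}

Every successful run of the machine can be realised by a suitable choice of controls. One chooses them backwards, starting from the end of the run.

\begin{restatable}{proposition}{RunsGiveReductions}
\label{prop:forward}
Let $E$ be any cargo, and suppose $(y,2,x,f)$ is reachable from $\gamma$. Then there is a list of closed terms, of the length needed to encode $\gamma$, such that every encoding of $\gamma$ with these controls is weakly equal to a term $y\,x\,\Box^{f-1}\,z\,\Box^n$.
\end{restatable}

Conversely, no choice of controls can do more than run the machine, unless it gives up a variable. For this direction the cargo must not use the last three arguments.

\begin{restatable}{proposition}{ReductionsGiveRuns}
\label{prop:backward}
Let $E$ be a cargo with variables among $v_1,v_2$. Let $N\notin\Halt$, and let $t$ be any encoding of $\gamma_N$. Then either $t$ is unsolvable, or $t$ is weakly equal to a term in which one of $x,y,z$ does not occur.
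\end{restatable}

\section{Locks}
\label{sec:locks}

A lock is a unary multimap with parameters. For the right parameters it is the identity, and if there are no right parameters it is always constant. We obtain one from an encoding of $\gamma_N$ by passing the input through each of the three variables in turn.

The number of controls of $\gamma_N$ grows with $N$. To keep the order of our combinator fixed, we store them in a single list. The definition of $O_2$ gives, for all terms $t_2,\dots,t_n$,
\begin{equation}
\label{eq:cargo}
Q_E\,\K\,t_2\cdots t_n\;\weq\; t_4\,t_2\,t_3\,E'\,\K,
\qquad\text{where } E':=E[\K/v_1,t_2/v_2,\dots,t_n/v_n].
\end{equation}
Indeed, the leading $\K$ discards $O_3$, and the $n-3$ copies of $\K$ in $O_2$ discard $O_4,\dots,O_n$. This yields a variant of Church's pairing. Set
\begin{gather*}
\langle s,t\rangle:=Q_E\;\K\;\K^2(s)\;(\K\,t),\\
\fst(p):=p\;v_1\;\rep{v_1}{(n-4)},\qquad
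\snd(p):=p\;(v_1\,v_1)\;\rep{v_1}{(n-4)},
\end{gather*}
and let $\pi_j:=\fst(\snd^{j-1}(v_2))$ for $j\geq1$. Each $\pi_j$ is a pure term in $v_1,v_2$ which does not depend on $E$.

\begin{restatable}{lemma}{ListsOfControls}
\label{lem:lists}
For any cargo $E$ and closed $\{\K,Q_E\}$-terms $h_1,\dots,h_r$ there is a closed $\{\K,Q_E\}$-term $\ell$ such that $\pi_j[\K/v_1,\ell/v_2]\weq h_j$ for $j=1,\dots,r$.
\end{restatable}

\begin{definition}
\label{def:lock}
Let $C_N$ be the pure term in $v_1,v_2,x,y,z$ which has the shape of an encoding of $\gamma_N$, with $\pi_j$ in place of the $j$th control and $v_1$ in place of every term marked $\Box$. Write $C_N[X,Y,Z]$ for $C_N[X/x,Y/y,Z/z]$. For a term $u$, put
\begin{align*}
T_x(u)&:=C_N\big[\,v_1^{\,f+n-1}(u),\ v_1,\ v_1\,\big],\\
T_y(u)&:=C_N\big[\,v_1,\ v_1^{\,f+n+1}(u),\ v_1\,\big],\\
T_z(u)&:=C_N\big[\,v_1,\ v_1^{\,f}(v_1),\ v_1^{\,n-1}(u)\,\big].
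\end{align*}
The \emph{lock} is $L_N(u):=T_x(T_y(T_z(u)))$. We define two proper combinators of order $n$:
\begin{align*}
P_N&:=Q_E\quad\text{for } E=L_N\big(v_{n-2}\,v_n\,(v_{n-1}\,v_n)\big),\\
P_N^-&:=Q_E\quad\text{for } E=L_N(v_1).
\end{align*}
\end{definition}

So $P_N$ carries the body of $\Sc$ inside the lock, while $P_N^-$ carries a dummy. The three copies of $C_N$ share the parameters $v_1$ and $v_2$. The user must therefore supply a single computation which works for all three variables. When the machine halts, Proposition~\ref{prop:forward} provides one.

\begin{restatable}{proposition}{OpeningTheLock}
\label{prop:open}
If $N\in\Halt$ then $\{\K,P_N\}$ is complete.
\end{restatable}

When the machine does not halt we would like to apply Proposition~\ref{prop:backward}. It does not cover $P_N$, whose last three arguments occur in the cargo. Those arguments are locked, but to use this fact in showing that the lock stays shut would be circular. We apply the proposition to $P_N^-$ instead.

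\begin{restatable}{lemma}{TheLockIsConstant}
\label{lem:shut}
Let $N\notin\Halt$, let $t_1,t_2$ be closed $\{\K,P_N^-\}$-terms, and let $u,u'$ be fresh variables. Then $L_N(u)[t_1/v_1,t_2/v_2]\heq L_N(u')[t_1/v_1,t_2/v_2]$.
\end{restatable}

Let $A_N$ be the set of closed $\{\K,P_N^-\}$-terms modulo $\heq$, with its application operation. The lemma implies that $P_N^-$ obeys the defining equation of $P_N$ on all arguments from $A_N$. It does not obey that equation on variables, but in $\Op(A_N)$ a multimap is determined by its values on closed arguments. So we get the model we need.

\begin{restatable}{proposition}{TheBlindModel}
\label{prop:model}
If $N\notin\Halt$, then interpreting $\K$ by $\K$ and $P_N$ by $P_N^-$ makes $\Op(A_N)$ a non-trivial blind $\{\K,P_N\}$-clone.
\end{restatable}

\section{The basis decision problem}
\label{sec:main}

Putting Propositions~\ref{prop:blind}, \ref{prop:open} and~\ref{prop:model} together, we obtain our main result.

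\begin{restatable}{theorem}{BasisProblemUndecidable}
\label{thm:main}
The basis decision problem is undecidable. More precisely, for every sufficiently large $n$, each of the following properties of a proper combinator $P$ of order $n$ is $\Sigma^0_1$-complete:
\begin{enumerate}
\item $\{\K,P\}$ is complete;
\item $\{\K,P\}$ is a basis for $\beta$-equality;
\item $\{\K,P\}$ is a basis for $\beta\eta$-equality.
\end{enumerate}
Moreover, for every $\lambda$-theory $\TT\subseteq\HH$ it is undecidable whether $\{\K,P\}$ is a $\TT$-basis.
\end{restatable}

The statement of the problem in~\cite{TLCA6} hopes for an abstraction algorithm which takes a set of combinators as a parameter and reports an error on non-bases. By the theorem there is none. We have not tried to minimise $n$. A complete set must contain a combinator of order at least three~\cite{Legrand}, and we do not know the least order at which the problem becomes undecidable.

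Since Proposition~\ref{prop:blind} excludes more than the identity, the same combinators settle the decision problem for fixed points.

\begin{restatable}{corollary}{FixedPointsUndecidable}
\label{cor:fix}
For every sufficiently large $n$ it is undecidable, given a proper combinator $P$ of order $n$, whether some closed $\{\K,P\}$-term $Y$ satisfies $Y\,x=x\,(Y\,x)$. This holds for weak equality and for every $\lambda$-theory contained in $\HH$.
\end{restatable}

\appendix

\section{Deferred proofs}
\label{sec:proofs}

\subsection{Section~\ref{sec:clones}}

\CompleteSetsAreBases*
\begin{proof}
Completeness gives $X$ and $Y$ by definition. Conversely, given $X$ and $Y$, the usual bracket abstraction algorithm with $X$ for $\K$ and $Y$ for $\Sc$ shows that each $i_m$ is surjective.

For the last claim it suffices to show $X=_\beta\K$ and $Y=_\beta\Sc$. Write either hypothesis as $Z\,x_1\cdots x_m=_\beta t$. The closed term $Z$ is solvable, so it has a head normal form, with $p$ initial abstractions say. If $p<m$ then $Z\,x_1\cdots x_m$ is $\beta$-equal to a variable applied to a list of arguments ending in $x_m$. By the Church--Rosser theorem this is false both for $t=x_1$ and for $t=x_1\,x_3\,(x_2\,x_3)$. So $p\geq m$, and therefore $Z=_\beta\lambda x_1\dots x_m.\,Z\,x_1\cdots x_m=_\beta\lambda x_1\dots x_m.\,t$.
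\qed
\end{proof}

\subsection{Section~\ref{sec:blind}}

\WeakHeadReduction*
\begin{proof}
A head step for a combinator of order $n$ consists of $n\geq1$ steps of head $\beta$-reduction. This gives (1). For (2), the term $t$ is solvable, so its sequence of head steps terminates in some $t'$. Either $t'$ is a combinator with too few arguments, and so is $\beta$-equal to an abstraction, or $t'=x'\,u_1\cdots u_p$ for a variable $x'$. The Church--Rosser theorem excludes the first case, and in the second gives $x'=x$ and $p=q$.
\qed
\end{proof}

\BlindObstruction*
\begin{proof}
Let $\CC$ be a blind $\PP$-clone and suppose $X\,x\heq x\,N_1\cdots N_s$. We show that $\CC$ is trivial.

Since $X\,x$ is solvable, so is $X$. By Lemma~\ref{lem:head}(1), and because $X$ is closed, we have $X\weq P\,t_1\cdots t_j$ for some $P\in\PP$ of order $n>j$ and closed $t_1,\dots,t_j$. Put $l:=n-j$ and define
\[
t:=\begin{cases}
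X\;x & \text{if } l=1,\\
X\;\K^{s+l-2}(\K)\;\rep{\K}{(l-2)}\;x\;\K & \text{if } l\geq2.
\end{cases}
\]
In both cases $x$ is the $l$th argument of $X$ and occurs nowhere else. By Lemma~\ref{lem:free} and blindness,
\begin{equation}
\label{eq:independent}
t[u/x]=t[u'/x] \quad\text{holds in $\CC$, for all $\PP$-terms $u$ and $u'$.}
\end{equation}

If $l=1$ then $t\heq x\,N_1\cdots N_s$. If $l\geq2$, substituting $\K^{s+l-2}(\K)$ for $x$ in the hypothesis gives $X\;\K^{s+l-2}(\K)\heq\K^{l-2}(\K)$, and so $t\heq\K\,x\,\K\heq x$. In both cases $t$ is solvable and $t[\Omega/x]$ is not. Hence $t$ has a head normal form whose head is the free variable $x$, say
\[
t=_\beta\lambda y_1\dots y_p.\;x\,M_1\cdots M_q .
\]
It follows that $t\,\rep{\K}{p}$ is $\beta$-equal to $x$ applied to $q$ arguments. By Lemma~\ref{lem:head}(2), $t\,\rep{\K}{p}\weq x\,u_1\cdots u_q$. Substituting $\K^q(x)$ for $x$ gives $t[\K^q(x)/x]\,\rep{\K}{p}\weq x$. By Lemma~\ref{lem:free} and~\eqref{eq:independent}, the equations
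\[
x\;=\;t[\K^q(x)/x]\,\rep{\K}{p}\;=\;t[\K^q(x')/x]\,\rep{\K}{p}\;=\;x'
\]
hold in $\CC$. The claim about $\I$ is the case $s=0$.
\qed
\end{proof}

\subsection{Section~\ref{sec:gap}}

\UniversalGapMachine*
\begin{proof}
By~\cite[Chapter~14]{Minsky} there is a deterministic two-counter machine, with increment and test-and-decrement instructions, for which the set
\[
\Halt:=\{N\in\Nat \mid \text{the machine halts when started with counters } (N,0)\}
\]
is $\Sigma^0_1$-complete. We may assume it has one halting state, and clears both counters before entering it. Replace each instruction on the second counter by the same instruction on the first, preceded by an exchange of the counters and followed, on each branch, by another. A halting run then performs an even number of exchanges.

To each state we assign three numbers $q,q',q''$, and we identify the state with $q$. We choose all these numbers to be distinct and at least $5$. The rules are as follows, where an unlabelled arrow carries the empty word and words are written as strings of one-digit letters.
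\[
\begin{array}{l@{\qquad}l}
\text{Instruction at } q & \text{Rules}\\ \hline
\text{increment, go to } q_1 & (1,q)\xrightarrow{2000}(1,q_1)\\[1mm]
\text{exchange, go to } q_1 & (1,q)\xrightarrow{\swap}(1,q_1)\\[1mm]
\text{if zero go to } q_1, & (1,q)\to(2,q'),\quad (3,q')\to(4,q_2),\\
\quad\text{else decrement, go to } q_2 & (1,q')\to(2,q''),\quad (3,q'')\xrightarrow{02}(1,q_1)\\[1mm]
\text{halt} & (1,q)\to(3,q'),\quad (1,q')\xrightarrow{\swap}(4,q'')
\end{array}
\]
Let $D$ be $4$ plus the largest number assigned, and let $f:=q''$ for the halting state~$q$.

Write $\underline{i}$ for the word $(2000)^i\,0200$. Say that $(\underline{i}\,v,1,\underline{j}\,v',q)$ \emph{represents} state $q$ with counters $(i,j)$, where $\{v,v'\}=\{x,y\}$. Put $\gamma_N:=(\underline{N}\,x,1,\underline{0}\,y,q_0)$, with $q_0$ the initial state. We now list every possible sequence of moves from a representing configuration, up to the next representing configuration. Recall that no pop is possible when $d=1$, and note that a rule applies at an unprimed state only when $d=1$.

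\emph{Increment and exchange.} There is exactly one move, and its result represents the next configuration of the counter machine.

\emph{Test, with $i>0$.} We omit the second stack, which does not change. Let $\alpha:=\underline{i-1}\,v$. The first two moves are forced:
\[
(2000\alpha,1,q)\to(2000\alpha,2,q')\to(000\alpha,3,q').
\]
One may now apply a rule or pop. After this choice the moves are again forced:
\begin{align*}
(000\alpha,3,q')&\to(000\alpha,4,q_2)\to(00\alpha,3,q_2)\to(0\alpha,2,q_2)\to(\alpha,1,q_2),\\
(000\alpha,3,q')&\to(00\alpha,2,q')\to(0\alpha,1,q')\to(0\alpha,2,q'')\to(\alpha,1,q'').
\end{align*}
The first line ends by representing the correct next configuration. The second ends in a configuration with no moves.

\emph{Test, with $i=0$.} The forced moves are
\[
(0200v,1,q)\to(0200v,2,q')\to(200v,1,q')\to(200v,2,q'')\to(00v,3,q''),
\]
and there are two continuations:
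\[
(00v,3,q'')\to(0200v,1,q_1),\qquad (00v,3,q'')\to(0v,2,q'')\to(v,1,q'').
\]
The first represents the correct next configuration. The second ends in a configuration which has no moves, and which is not exposed because $d=1$.

\emph{Halt.} By the previous cases, the representing configurations reachable from $\gamma_N$ follow the run of the counter machine. So the halting state $q$ is represented if and only if $N\in\Halt$. The counters are then zero and the number of swaps is even, so the configuration is $(0200x,1,0200y,q)$. All remaining moves are forced. A rule leads to $(0200x,3,0200y,q')$. Four pops, after which $d$ is successively $2,3,2,1$, lead to $(x,1,0200y,q')$. A rule leads to $(0200y,4,x,f)$. Four more pops, after which $d$ is successively $3,4,3,2$, lead to $(y,2,x,f)$, which has no moves.

This proves (2). Every rule and every configuration listed has $d\leq4$ and $5\leq e\leq D-4$, which proves (1). The only exposed configuration listed is $(y,2,x,f)$, in the halting case, which proves (3).
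\qed
\end{proof}

\subsection{Section~\ref{sec:simulation}}

\PerformingARule*
\begin{proof}
The head step gives $t_1\,O_2'\cdots O_n'\,t_{n+1}\cdots t_{c_i+n}$, where $O_j'$ is $O_j$ with $t_1,\dots,t_n$ substituted for $v_1,\dots,v_n$. The intervals $[3Dj-D,\,3Dj]$ for $j=1,\dots,m$ are disjoint from one another, from $\{1,\dots,5\}$ and from $\{n-2,n-1,n\}$. Hence $v_{a_i}$, $v_{b_i}$ and $v_{c_i}$ occur only in $O_{a_i'}$, $O_{b_i'}$ and $O_{c_i}$, and every other $O_j'$ is closed. By Definition~\ref{def:Q}, $O'_{c_i}=z$, and $A':=O'_{a_i'}$ and $B':=O'_{b_i'}$ are as described.

It remains to count the closed arguments. There are $a_i'-2$ between $t_1$ and $A'$, then $b_i'-a_i'-1=d_i'-1$ before $B'$, then $c_i-b_i'-1=e_i'-1$ before $z$, and finally $(n-c_i)+c_i=n$ after $z$.
\qed
\end{proof}

\RunsGiveReductions*
\begin{proof}
We use induction on the length of the run. If $\gamma=(y,2,x,f)$ there is a single control, which we take to be $\K$. Then
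\[
\K\;y\;\Box^1\;x\;\Box^{f-1}\;z\;\Box^n\;\weq\; y\;x\;\Box^{f-1}\;z\;\Box^n .
\]
Otherwise let $\gamma\to\gamma'$ be the first move, and take controls for $\gamma'$ from the induction hypothesis. It suffices to find controls for $\gamma$ such that every encoding of $\gamma$ with these controls reduces to an encoding of $\gamma'$ with the given ones. Below, $\bar h_\alpha$ and $\bar h_\beta$ denote lists of controls for the stacks $\alpha$ and $\beta$.

Suppose the move is a pop $(k\alpha,d,\beta,e)\to(\alpha,d-1+k,\beta,e)$, and the controls for $\gamma'$ are $h',\bar h_\alpha,\bar h_\beta$. For $\gamma$ take $\K,h',\bar h_\alpha,\bar h_\beta$. Since $d\geq2$,
\[
\K\;(h'\,A\,\Box^k)\;\Box^{d-1}\;B\;\Box^{e-1}\;z\;\Box^n
\;\longrightarrow\;
h'\;A\;\Box^{k+d-2}\;B\;\Box^{e-1}\;z\;\Box^n,
\]
as required.

Suppose the move applies rule $i$ to $\gamma=(\alpha,d_i,\beta,e_i)$. If $o_i$ is a word of length $s$, write the controls for $\gamma'$ as $h',g_1,\dots,g_s,\bar h_\alpha,\bar h_\beta$. If $o_i=\swap$, write them as $h',\bar h_\beta,\bar h_\alpha$ and put $s:=0$. For $\gamma$ take $h,\bar h_\alpha,\bar h_\beta$, where
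\[
h:=Q_E\;\K^{a_i'-2}(h')\;g_1\cdots g_s\;\rep{\K}{(a_i-2-s)} .
\]
This makes sense because $a_i,a_i'\geq2D\geq12$ and $s\leq4$. In $h$ the combinator $Q_E$ has $a_i-1$ arguments, so an encoding of $\gamma$ with these controls satisfies the hypothesis of Lemma~\ref{lem:rule}. It therefore reduces to
\[
\K^{a_i'-2}(h')\;\Box^{a_i'-2}\;A'\;\Box^{d_i'-1}\;B'\;\Box^{e_i'-1}\;z\;\Box^n,
\]
and then to $h'\,A'\,\Box^{d_i'-1}\,B'\,\Box^{e_i'-1}\,z\,\Box^n$. By the description of $A'$ and $B'$ in that lemma, this encodes $\gamma'$ with the given controls.
\qed
\end{proof}

\ReductionsGiveRuns*
\begin{proof}
Let $\gamma=(\alpha,d,\beta,e)$ be any configuration reachable from $\gamma_N$, and let $t$ encode $\gamma$. We claim that $t$ has a head step $t\longrightarrow t'$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $t'$ encodes $\gamma$, or a configuration obtained from $\gamma$ by one move;
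\item[(b)] one of $x,y,z$ does not occur in $t'$.
\end{enumerate}
The proposition follows by iterating the claim. Either (b) eventually occurs, or there is an infinite sequence of head steps and Lemma~\ref{lem:head}(1) applies.

By Proposition~\ref{prop:gap}, $\gamma$ is not exposed and $6\leq d+e\leq D$. The first control of $t$ is a closed term, so it is a combinator applied to closed arguments. We may therefore write
\[
t=R\;t_1\cdots t_{c+n},\qquad R\in\{\K,Q_E\},
\]
where $t_a=A$ encodes $\alpha$, $t_b=B$ encodes $\beta$ and $t_c=z$, with $b=a+d$ and $c=b+e$, and all other $t_j$ are closed. There are more than $n$ arguments, so $t$ has a head step. If $a$ is greater than the order of $R$, this step changes only the closed term $R\,t_1\cdots t_{a-1}$, and $t'$ again encodes $\gamma$. So assume $a$ is at most the order of $R$. Each variable occurs just once in $t$, so (b) holds whenever $A$, $B$ or $z$ is discarded.

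\emph{Case $R=\K$.} If $a=2$ then $A$ is discarded. If $a=1$ and $d=1$ then $B$ is discarded. If $a=1$ and $d\geq2$ then, because $\gamma$ is not exposed, $\alpha=k\alpha'$ and $A=h'\,A'\,\Box^k$ with $A'$ encoding $\alpha'$. In this case
\[
t'=h'\;A'\;\Box^{k+d-2}\;B\;\Box^{e-1}\;z\;\Box^n,
\]
which encodes the result of a pop.

\emph{Case $R=Q_E$.} Consider the sets of positions
\[
U_0:=\{1,\dots,5\},\qquad U_i:=\{a_i,b_i,c_i\}\subseteq[3Di-D,\,3Di]\quad(i=1,\dots,m),
\]
and let $U$ be their union. By the hypothesis on $E$, the variable $v_j$ occurs in the body of $Q_E$ only if $j\in U$. If $a\notin U$ then $A$ is discarded. If $a\in U$ then $c\leq a+D\leq3Dm+D\leq n$, so $B$ and $z$ are also among the arguments consumed by the step. One of them is discarded unless $b,c\in U$.

This leaves the case $a,b,c\in U$. Elements of different sets $U_i$ differ by at least $2D-5>D$, whereas $c-a=d+e\leq D$. So $a,b,c$ lie in a single $U_i$. Since $c-a\geq6$ we have $i\neq0$. Hence $(a,b,c)=(a_i,b_i,c_i)$ and $(d,e)=(d_i,e_i)$, so rule $i$ applies to $\gamma$. By Lemma~\ref{lem:rule}, $t'$ encodes the result, with the closed term $t_1\,\Box^{a_i'-2}$ as its first control.
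\qed
\end{proof}

\subsection{Section~\ref{sec:locks}}

\ListsOfControls*
\begin{proof}
Substitute $\K$ for $v_1$ throughout. For closed $s$ and $t$, equation~\eqref{eq:cargo} gives
\begin{align*}
\fst(\langle s,t\rangle)&\weq \K\;\K^2(s)\;(\K\,t)\;E'\;\K\weq\K^2(s)\;E'\;\K\weq s,\\
\snd(\langle s,t\rangle)&\weq \K\;\K\;\K^2(s)\;(\K\,t)\;E''\;\K\weq\K\;(\K\,t)\;E''\;\K\weq t,
\end{align*}
where $E'$ and $E''$ are instances of $E$. Take $\ell:=\langle h_1,\langle h_2,\dots\langle h_r,\K\rangle\dots\rangle\rangle$.
\qed
\end{proof}

\OpeningTheLock*
\begin{proof}
By Proposition~\ref{prop:gap}, $(y,2,x,f)$ is reachable from $\gamma_N$. Apply Proposition~\ref{prop:forward}, with the cargo of $P_N$, to obtain controls $h_1,\dots,h_r$ for $\gamma_N$. Let $\ell$ be given by Lemma~\ref{lem:lists}, and write $\sigma$ for the substitution $[\K/v_1,\ell/v_2]$. Then $C_N\sigma$ is weakly equal to an encoding of $\gamma_N$ with controls $h_1,\dots,h_r$, so
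\[
C_N\sigma\;\weq\;y\;x\;\Box^{f-1}\;z\;\Box^n .
\]
For a fresh variable $u$ we now calculate:
\begin{align*}
T_x(u)\sigma&\weq\K\;\K^{f+n-1}(u)\;\Box^{f-1}\;\K\;\Box^n\weq\K^{f+n-1}(u)\;\Box^{f+n-1}\weq u,\\
T_y(u)\sigma&\weq\K^{f+n+1}(u)\;\K\;\Box^{f-1}\;\K\;\Box^n\weq u,\\
T_z(u)\sigma&\weq\K^{f}(\K)\;\K\;\Box^{f-1}\;\K^{n-1}(u)\;\Box^n\weq\K\;\K^{n-1}(u)\;\Box^n\weq u.
\end{align*}
Hence $L_N(u)\sigma\weq u$. Define the closed term
\[
Y:=P_N\;\K\;\ell\;\K\;\K^2(\K)\;\rep{\K}{(n-7)},
\]
in which $P_N$ has $n-3$ arguments. Take fresh variables $u_1,u_2,u_3$, and put $E':=L_N(u_1\,u_3\,(u_2\,u_3))\sigma$. By~\eqref{eq:cargo},
\[
Y\,u_1\,u_2\,u_3\weq\K^2(\K)\;\ell\;\K\;E'\;\K\weq\K\;E'\;\K\weq E'\weq u_1\,u_3\,(u_2\,u_3).
\]
Since $\K$ belongs to the set, Lemma~\ref{lem:bases} shows that it is complete.
\qed
\end{proof}

\TheLockIsConstant*
\begin{proof}
Write $\sigma$ for $[t_1/v_1,t_2/v_2]$. The terms $\pi_j\sigma$ and $v_1\sigma$ are closed $\{\K,P_N^-\}$-terms, so $C_N\sigma$ is an encoding of $\gamma_N$. The cargo $L_N(v_1)$ of $P_N^-$ has variables among $v_1,v_2$, so Proposition~\ref{prop:backward} applies and there are two cases.

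Suppose $C_N\sigma$ is unsolvable. Both $L_N(u)\sigma$ and $L_N(u')\sigma$ are substitution instances of it. They are therefore unsolvable, and so equal in $\HH$.

Otherwise $C_N\sigma$ is weakly equal to a term which omits some $v\in\{x,y,z\}$. In the definition of $T_v(u)$, the variable $u$ occurs only in the term substituted for $v$. Hence $T_v(u)\sigma\weq T_v(u')\sigma$. Weak equality is a congruence closed under substitution, and $L_N$ is a composite with $T_v$ as one of its factors, so $L_N(u)\sigma\weq L_N(u')\sigma$.
\qed
\end{proof}

\TheBlindModel*
\begin{proof}
By Example~\ref{ex:clones}, it suffices to check equations on elements of $A_N$. The defining equation of $\K$ is clear. Let $M$ and $M^-$ be the bodies of $P_N$ and $P_N^-$, let $t_1,\dots,t_n$ be closed $\{\K,P_N^-\}$-terms, and put $\sigma:=[t_1/v_1,\dots,t_n/v_n]$. The terms $M$ and $M^-$ differ only in their cargo. Substituting $t_1$ for $u$ and $t_{n-2}\,t_n\,(t_{n-1}\,t_n)$ for $u'$ in Lemma~\ref{lem:shut} gives
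\[
L_N(v_1)\sigma\;\heq\;L_N\big(v_{n-2}\,v_n\,(v_{n-1}\,v_n)\big)\sigma .
\]
Therefore $P_N^-\,t_1\cdots t_n=_\beta M^-\sigma\heq M\sigma$, which is the defining equation of $P_N$.

The clone is blind because neither $\K$ nor $P_N^-$ has its last variable in its body. It is non-trivial because $\K$ and $\K\,\K$ are different elements of $A_N$. Otherwise $x\heq\K\,x\,y\heq\K\,\K\,x\,y\heq\K\,y$ for distinct variables $x$ and $y$, and $\HH$ would be inconsistent.
\qed
\end{proof}

\subsection{Section~\ref{sec:main}}

\BasisProblemUndecidable*
\begin{proof}
Let $n\geq3D(m+1)$. The proper combinator $P_N$ of Definition~\ref{def:lock} has order $n$ and is computable from $N$.

If $N\in\Halt$ then $\{\K,P_N\}$ is complete by Proposition~\ref{prop:open}, and so is a $\TT$-basis for every $\TT$ by Lemma~\ref{lem:bases}. If $N\notin\Halt$ then, by Propositions~\ref{prop:model} and~\ref{prop:blind}, no closed $\{\K,P_N\}$-term is $\HH$-equal to $\I$. So $\{\K,P_N\}$ is not a $\TT$-basis for any $\TT\subseteq\HH$, and by Lemma~\ref{lem:bases} it is not complete. Thus $N\mapsto P_N$ is a many-one reduction from $\Halt$ to each of the properties in the statement.

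Finally, each of (1)--(3) holds exactly when $\Sc$ is definable from $\K$ and $P$ up to the relevant equality. These three equalities are recursively enumerable, so the three properties are $\Sigma^0_1$.
\qed
\end{proof}

\FixedPointsUndecidable*
\begin{proof}
If $N\in\Halt$, completeness gives a closed $\{\K,P_N\}$-term $Z$ such that $Z\,y\,x\weq x\,(y\,y\,x)$. Turing's combinator $Y:=Z\,Z$ then satisfies $Y\,x\weq x\,(Y\,x)$. If $N\notin\Halt$, Proposition~\ref{prop:model} and the case $s=1$ of Proposition~\ref{prop:blind} show that no closed $\{\K,P_N\}$-term satisfies $Y\,x\heq x\,(Y\,x)$.
\qed
\end{proof}

\end{document}
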